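\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ph}{\mathrm{ph}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}

\title[Internal congruences for Ramanujan's theta functions]{A short proof of eight families of internal congruences for Ramanujan's theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Chern, Smoot and Tang recently established eight families of internal congruences, modulo all powers of $3$ and $5$, for series built from Ramanujan's theta functions $\varphi(-q)$ and $\psi(q)$. We prove all eight by one elementary argument that can be checked by hand. It uses no cusp analysis, no Atkin--Lehner involution and no machine computation. The argument also shows that the same polynomials govern the congruences for both theta functions, and it recovers two earlier families of Chern and Tang.
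\end{abstract}

\maketitle

\section{Introduction}

Proofs of congruences modulo all powers of a prime usually combine an induction with a finite stock of initial identities. The induction tends to be routine, while the initial identities can be long enough to require a computer. This paper concerns a group of congruences for which almost all of this computation can be avoided.

The congruences involve \emph{Ramanujan's theta functions}, whose series and product forms are classical \cite[p.~36, Entry~22]{Ber1991}. With $E(q):=\prod_{k\ge1}(1-q^k)$, they are
\begin{align}\label{eq:Gauss}
\varphi(-q)=\sum_{n\in\Z}(-1)^nq^{n^2}=\frac{E(q)^2}{E(q^2)},\qquad
\psi(q)=\sum_{n\ge0}q^{n(n+1)/2}=\frac{E(q^2)^2}{E(q)}.
\end{align}
Following \cite{CST}, we put
\begin{align*}
\Phi&=\sum_{n\ge0}\ph(n)q^n:=\frac{1}{\varphi(-q)},&
\Phi_k&=\sum_{n\ge0}\ph_k(n)q^n:=\frac{\varphi(-q^k)}{\varphi(-q)},\\
\Psi&=\sum_{n\ge0}\ps(n)q^n:=\frac{1}{\psi(q)},&
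\Psi_k&=\sum_{n\ge0}\ps_k(n)q^n:=\frac{\psi(q^k)}{\psi(q)}.
\end{align*}
A congruence is called \emph{internal} if it compares the coefficients of one series along two arithmetic progressions. The following pair of families was found in \cite{CT}.

\begin{theorem}[Chern--Tang]\label{th:CT}
Let $\alpha\ge1$ and $n\ge0$. Then, modulo $3^{\alpha+2}$,
\begin{align*}
\ph_3\big(3^{2\alpha+1}n\big)&\equiv\ph_3\big(3^{2\alpha-1}n\big),\\
\ps_3\Big(3^{2\alpha+1}n+\tfrac{3^{2\alpha+2}-1}{4}\Big)&\equiv\ps_3\Big(3^{2\alpha-1}n+\tfrac{3^{2\alpha}-1}{4}\Big).
\end{align*}
\end{theorem}

Garvan, Sellers and Smoot \cite{GSS} treated this pair as an instance of one congruence family appearing in two different series, a phenomenon now called \emph{congruence multiplicity}; see also \cite{SS}. Chern, Smoot and Tang \cite[Theorems~1.2--1.9]{CST} then proved eight further families, which are our subject. Four of them concern the quotients with $k=9$ and $k=25$.

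\begin{theorem}[Chern--Smoot--Tang]\label{th:quot}
Let $\alpha\ge1$ and $n\ge0$. Then
\begin{alignat*}{2}
\ph_9\big(3^{\alpha+1}n\big)&\equiv\ph_9\big(3^{\alpha}n\big)&&\pmod{3^{2\alpha}},\\
\ph_{25}\big(5^{\alpha+1}n\big)&\equiv\ph_{25}\big(5^{\alpha}n\big)&&\pmod{5^{\alpha}},\\
\ps_9\big(3^{\alpha+1}n+3^{\alpha+1}-1\big)&\equiv\ps_9\big(3^{\alpha}n+3^{\alpha}-1\big)&&\pmod{3^{2\alpha}},\\
\ps_{25}\big(5^{\alpha+1}n+5^{\alpha+1}-3\big)&\equiv\ps_{25}\big(5^{\alpha}n+5^{\alpha}-3\big)&&\pmod{5^{\alpha}}.
\end{alignat*}
\end{theorem}

The other four concern the reciprocals. Here each family modulo powers of $3$ has an odd and an even part.

\begin{theorem}[Chern--Smoot--Tang]\label{th:recip}
Let $\alpha\ge1$ and $n\ge0$. Then
\begin{alignat*}{2}
\ph\big(3^{2\alpha+1}n\big)&\equiv\ph\big(3^{2\alpha-1}n\big)&&\pmod{3^{3\alpha-2}},\\
\ph\big(3^{2\alpha+2}n\big)&\equiv\ph\big(3^{2\alpha}n\big)&&\pmod{3^{3\alpha}},\\
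\ph\big(5^{2\alpha+2}n\big)&\equiv\ph\big(5^{2\alpha}n\big)&&\pmod{5^{\alpha}},\\
\ps\Big(3^{2\alpha+1}n+\tfrac{5\cdot3^{2\alpha+1}+1}{8}\Big)&\equiv\ps\Big(3^{2\alpha-1}n+\tfrac{5\cdot3^{2\alpha-1}+1}{8}\Big)&&\pmod{3^{3\alpha-2}},\\
\ps\Big(3^{2\alpha+2}n+\tfrac{7\cdot3^{2\alpha+2}+1}{8}\Big)&\equiv\ps\Big(3^{2\alpha}n+\tfrac{7\cdot3^{2\alpha}+1}{8}\Big)&&\pmod{3^{3\alpha}},\\
\ps\Big(5^{2\alpha+2}n+\tfrac{7\cdot5^{2\alpha+2}+1}{8}\Big)&\equiv\ps\Big(5^{2\alpha}n+\tfrac{7\cdot5^{2\alpha}+1}{8}\Big)&&\pmod{5^{\alpha}}.
\end{alignat*}
\end{theorem}

As recounted in \cite{CST}, the families for $\ph_9$ and $\ps_9$ had been conjectured by Bharadwaj, Hemanthkumar and Naika, and the last family in Theorem~\ref{th:recip} by Tang.

The proof in \cite{CST} is the only one known to us. It starts from nineteen polynomial identities, of degrees up to $25$, in Hauptmoduln for $\mathrm X_0(6)$ and $\mathrm X_0(10)$. These come from cusp analysis, from \cite{Che}, and from a supplementary \textit{Mathematica} notebook. Four arrays of coefficients are then estimated, four inductions are run from computed base cases, and the results are carried from $\varphi$ to $\psi$ by Atkin--Lehner involutions.

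We prove Theorems~\ref{th:quot} and \ref{th:recip} together in Sections~\ref{sec:sums} and \ref{sec:powers}. The only facts we assume are \eqref{eq:Gauss}, Newton's identities, and unique factorization in the Gaussian integers.

\subsection{Outline of the proofs}

Let $p\in\{3,5\}$. We work with formal Laurent series in $q$ and the operator
\begin{align*}
U\Big(\sum_n c(n)q^n\Big):=\sum_n c(pn)q^n.
\end{align*}
Three observations shorten the argument.

The first is that $\varphi(-q)$ and $q\psi(q^8)$ both have the form
\begin{align}\label{eq:theta}
\theta(q)=\sum_{n\in\Z}w(n)q^{n^2},\qquad\text{with $w(n)$ depending only on $n\bmod2$}.
\end{align}
Indeed, $(w(0),w(1))$ is $(1,-1)$ for the former and $(0,\frac12)$ for the latter. One calculation therefore serves for both, and nothing has to be transferred.

The second is that everything reduces to the single sequence $U(\gamma^k)$, where $\gamma=\theta(q^{p^2})/\theta(q)$, and that this sequence should be started at \emph{negative} $k$. For $-p<k\le0$, its terms are constants or binomials in a suitable variable $\xi$. Newton's identities propagate a $p$-adic bound from these terms to all the others, and we never have to write down a modular equation. This is done in Section~\ref{sec:sums}.

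The third is that the two theta functions help each other. At $q=0$ we have $\xi=1$ for one and $\xi=0$ for the other, so constant terms show that the relevant differences are combinations of the polynomials $\xi^j-\xi$. In this basis the bound, together with one coefficient when $p=3$, gives all the base cases and all the inductive steps. This is done in Section~\ref{sec:powers}. In Section~\ref{sec:further} we read off the multiplicities and deduce Theorem~\ref{th:CT}.

Several ingredients are borrowed. The variable $\xi$, the sequences of generating functions, and the idea of exploiting the factor $\xi(1-\xi)$ in their differences come from \cite{CST}. For $p=3$, Chern and Tang \cite{CT} already studied $U(\gamma^k)$ by a recurrence, expressed two operators through this one sequence, used a vanishing constant term, and noticed that the initial identities for $\varphi$ and $\psi$ agree. For $p=5$, estimates of the shape \eqref{eq:bound} occur in \cite{Che}. Passing from a dissection and a product formula to a recurrence for powers is the classical method for the partition function; see Watson \cite{Wat} and Hirschhorn and Hunt \cite{HH}.

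\section{Power sums}\label{sec:sums}

From now on, $\theta(q)$ is either $\varphi(-q)$ or $q\psi(q^8)$, and
\begin{align*}
(p,\kappa,d)=(3,2,1)\quad\text{or}\quad(5,1,3),
\end{align*}
so that $2\kappa d=p+1$. Define
\begin{align*}
\gamma=\gamma(q):=\frac{\theta(q^{p^2})}{\theta(q)},\qquad\qquad
\xi=\xi(q):=\left(\frac{\theta(q^p)}{\theta(q)}\right)^{2\kappa}.
\end{align*}
The series $1/\theta$, $\gamma$ and $\xi$ have integer coefficients. If $\theta=\varphi(-q)$, then $\gamma$ and $\xi$ begin with $1$. If $\theta=q\psi(q^8)$, they begin with $q^{8d}$ and $q^8$, respectively.

The letter $\omega$ runs over all $p$-th roots of unity. We use freely the rules
\begin{align*}
U\big(f(q^p)g(q)\big)=f(q)\,U(g),\qquad\qquad \sum_\omega f(\omega q)=p\,(Uf)(q^p).
\end{align*}

\begin{lemma}\label{le:norm}
We have $\prod_\omega\gamma(\omega q)=\xi(q^p)^d$.
\end{lemma}

\begin{proof}
The nonzero series $f$ with
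\begin{align*}
\prod_\omega f(\omega q)=\frac{f(q^p)^{p+1}}{f(q^{p^2})}
\end{align*}
form a multiplicative group. As $p$ is odd, this group contains $q$ and is stable under $f(q)\mapsto f(q^2)$. It contains $E(q)$, because $\prod_\omega(1-\omega^kq^k)$ equals $1-q^{pk}$ if $p\nmid k$, and $(1-q^k)^p$ if $p\mid k$. By \eqref{eq:Gauss} it contains $\theta$. Hence $\prod_\omega\gamma(\omega q)=\big(\theta(q^{p^2})/\theta(q^p)\big)^{p+1}=\xi(q^p)^d$.
\end{proof}

\begin{lemma}\label{le:initial}
For $k=0,1,\dots,p-1$, the values of $U(\gamma^{-k})$ are
\begin{alignat*}{2}
&1,\quad1,\quad1&\qquad&\text{if $p=3$},\\
&1,\quad1,\quad2\xi^{-1}-1,\quad6\xi^{-1}-5,\quad6\xi^{-2}-5&\qquad&\text{if $p=5$}.
\end{alignat*}
\end{lemma}

\begin{proof}
The terms of \eqref{eq:theta} with $p\mid n$ add up to $\theta(q^{p^2})$. For $p=3$ we thus have $\gamma^{-1}=1+A$, where all exponents in $A$ are $1$ modulo $3$. Since $U(A)=U(A^2)=0$, the first line follows.

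For $p=5$ we have $\gamma^{-1}=1+A+B$, where the exponents in $A$ and $B$ are $1$ and $-1$ modulo $5$, respectively. If $a+b\le4$, then $U(A^aB^b)=0$ unless $a=b$. Writing $AB=C(q^5)$, we find that the five values are
\begin{align*}
1,\quad1,\quad1+2C,\quad1+6C,\quad1+12C+6C^2.
\end{align*}
It remains to show that $C=\xi^{-1}-1$. By \eqref{eq:theta},
\begin{align*}
\theta(q)^2=\sum_{z\in\Z[\ii]}W(z)q^{|z|^2},
\end{align*}
where $W(a+b\ii):=w(a)w(b)$ depends only on the class of $a+b\ii$ modulo $2$. Now $5$ divides $|z|^2$ exactly when $z$ is a multiple of $1+2\ii$ or of $1-2\ii$, and the common multiples are the multiples of $5$. All three of these numbers are $1$ modulo $2$, so multiplication by them preserves $W$. Inclusion--exclusion gives
\begin{align*}
U(\theta^2)=2\theta(q)^2-\theta(q^5)^2.
\end{align*}
Dividing by $\theta(q^5)^2$, we get $1+2C=U(\gamma^{-2})=2\xi^{-1}-1$.
\end{proof}

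The evaluation of $C$ is a form of two identities of Ramanujan; see \cite[Chapter~19, Entry~10]{Ber1991}.

Let $\nu$ be the $p$-adic valuation on $\Q$, with $\nu(0)=\infty$. On $\Q[x,x^{-1}]$ we use the weighted Gauss valuation
\begin{align*}
v\Big(\sum_jc_jx^j\Big):=\min_j\Big(\nu(c_j)-\frac{pj}{2d}\Big).
\end{align*}
It satisfies $v(f+g)\ge\min\{v(f),v(g)\}$ and $v(fg)\ge v(f)+v(g)$. The weight is chosen so that $v(x^d)=-p/2$.

\begin{theorem}\label{th:sums}
For each integer $k>-p$ there is an $s_k\in\Q[x,x^{-1}]$, the same for both choices of $\theta$, such that
\begin{align*}
p\,U(\gamma^k)=s_k(\xi)\qquad\text{and}\qquad v(s_k)\ge-\frac k2.
\end{align*}
\end{theorem}

\begin{proof}
Lemma~\ref{le:initial} supplies $s_0,s_{-1},\dots,s_{1-p}$. Their valuations are $1,1,1$ if $p=3$, and $1,1,1,\frac{11}{6},2$ if $p=5$. This settles the range $k\le0$.

Put $g_\omega:=1/\gamma(\omega q)$ and $X:=\xi(q^p)$. The required identity is equivalent to $\sum_\omega g_\omega^{-k}=s_k(X)$. Define $\sigma_0:=1$ and
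\begin{align*}
\sigma_r:=\frac1r\sum_{l=1}^r(-1)^{l-1}\sigma_{r-l}\,s_{-l}\qquad(1\le r<p).
\end{align*}
Since $p\nmid r$, induction gives $v(\sigma_r)\ge r/2$. Newton's identities \cite{Mea} say that $\sigma_r(X)$ is the $r$-th elementary symmetric function of the $g_\omega$. The $p$-th one is $X^{-d}$ by Lemma~\ref{le:norm}. Therefore, as $p$ is odd,
\begin{align*}
X^{-d}=\sum_{r=0}^{p-1}(-1)^r\sigma_r(X)\,g_\omega^{p-r}
\end{align*}
for each $\omega$. Multiplying by $X^dg_\omega^{-k}$ and summing over $\omega$, we see that for $k\ge1$ we may define recursively
\begin{align}\label{eq:rec}
s_k:=x^d\sum_{r=0}^{p-1}(-1)^r\sigma_r\,s_{k-p+r}.
\end{align}
This definition does not involve $\theta$. By induction, each term on the right has valuation at least $-\frac p2+\frac r2-\frac{k-p+r}{2}=-\frac k2$.
\end{proof}

\section{Powers of $3$ and $5$}\label{sec:powers}

For $e\in\{-1,0,1\}$, define a linear map $T_e\colon\Q[x]\to\Q[x,x^{-1}]$ by
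\begin{align*}
T_e(x^i)=\sum_jt_e(i,j)x^j:=\frac{s_{2\kappa i+e}(x)}{p\,x^i}\qquad(i\ge0).
\end{align*}
The case $e=-1$ is needed only for Theorem~\ref{th:CT}. Since $\xi=\gamma^{2\kappa}/\xi(q^p)$, we have $U(\gamma^e\xi^i)=\xi^{-i}U(\gamma^{2\kappa i+e})$. Thus, for both choices of $\theta$,
\begin{align}\label{eq:UT}
U\big(\gamma^ef(\xi)\big)=(T_ef)(\xi)\qquad(f\in\Q[x]).
\end{align}
The estimate in Theorem~\ref{th:sums}, together with $2\kappa d=p+1$, gives
\begin{align}\label{eq:bound}
\nu\big(t_e(i,j)\big)\ge\frac{p(i+j)}{2d}-\frac{2\kappa i+e}{2}-1=\frac{pj-i}{2d}-\frac e2-1.
\end{align}

The next lemma uses each theta function once.

\begin{lemma}\label{le:basis}
If $i\ge0$ and $i+de>0$, then
\begin{align}\label{eq:basis}
T_e(x^i)-x=\sum_{j\ge2}t_e(i,j)\,(x^j-x).
\end{align}
\end{lemma}

\begin{proof}
Take $f=x^i$ in \eqref{eq:UT}. For $\theta=q\psi(q^8)$, the left side contains only positive powers of $q$. As $\xi$ begins with $q^8$, this forces $t_e(i,j)=0$ for $j\le0$. For $\theta=\varphi(-q)$, comparing constant terms gives $\sum_jt_e(i,j)=1$.
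\end{proof}

Write $\Z_{(p)}:=\{c\in\Q:\nu(c)\ge0\}$. Let $\cM$ be the $\Z_{(p)}$-module spanned by the polynomials
\begin{align*}
p^{b_j}(x^j-x)\quad(j\ge2),\qquad\text{where}\quad
b_j:=\begin{cases}j-2&\text{if $p=3$},\\ \lfloor j/2\rfloor-1&\text{if $p=5$}.\end{cases}
\end{align*}
Since $b_j\ge0$ for $j\ge2$, every $f\in p^m\cM$ satisfies $f(\xi)\equiv0\pmod{p^m}$ in $\Z_{(p)}[[q]]$. All eight families will follow from the next statement.

\begin{theorem}\label{th:contract}
We have $T_1(1)\in x+p^\kappa\cM$. Moreover, for $e\in\{0,1\}$,
\begin{align*}
T_e(x)\in x+p^{\kappa-e}\cM\qquad\text{and}\qquad T_e(\cM)\subseteq p^{\kappa-e}\cM.
\end{align*}
\end{theorem}

\begin{proof}
Set $b_0:=-1$ and $b_1:=0$. We claim that
\begin{align}\label{eq:claim}
p^{b_i}\big(T_e(x^i)-x\big)\in p^{\kappa-e}\cM
\end{align}
whenever $e\in\{0,1\}$, $i\ge0$ and $(e,i)\ne(0,0)$. The cases $i=0$ and $i=1$ are the first two assertions. The third then follows from
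\begin{align*}
T_e(x^i-x)=\big(T_e(x^i)-x\big)-\big(T_e(x)-x\big).
\end{align*}
By \eqref{eq:basis}, the claim holds if
\begin{align*}
\delta:=\nu\big(t_e(i,j)\big)+b_i-b_j-\kappa+e
\end{align*}
is nonnegative for all $j\ge2$. Since $\delta$ is an integer or $\infty$, we need only $\delta+1>0$.

Let $p=5$. Then $6b_i-i+3e\ge-3$, by inspection for $i\le2$ and by $6b_i\ge3i-9$ for $i\ge3$. Also $5j-6b_j\ge2j+6\ge10$. So \eqref{eq:bound} gives
\begin{align*}
6(\delta+1)\ge(6b_i-i+3e)+(5j-6b_j)-6\ge1.
\end{align*}

Let $p=3$. Now \eqref{eq:bound} gives
\begin{align*}
2(\delta+1)\ge(2b_i-i+e)+j.
\end{align*}
The bracket equals $-2$ for $(e,i)=(0,2)$ and is at least $-1$ otherwise. This leaves only $(e,i,j)=(0,2,2)$, where we must show that $\nu(t_0(2,2))\ge2$. For $\theta=q\psi(q^8)$ we have $\xi=q^8-4q^{16}+\cdots$, so $\xi^2=q^{16}-8q^{24}+\cdots$ and $U(\xi^2)=-8q^8+\cdots$. Hence $t_0(2,1)=-8$, and the coefficient of $x$ in \eqref{eq:basis} gives $\sum_{j\ge2}t_0(2,j)=9$. The terms with $j\ge3$ are divisible by $9$ by \eqref{eq:bound}, and hence so is $t_0(2,2)$.
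\end{proof}

In particular,
\begin{align}\label{eq:coset}
T_e(x+\cM)\subseteq x+p^{\kappa-e}\cM\subseteq x+\cM\qquad(e=0,1).
\end{align}

\subsection{Series $\Phi_{p^2}$ and $\Psi_{p^2}$}

For $\alpha\ge1$, let $K_\alpha:=T_0^{\alpha-1}T_1(1)$. By \eqref{eq:UT},
\begin{align}\label{eq:K}
U^\alpha(\gamma)=K_\alpha(\xi).
\end{align}

\begin{proof}[Proof of Theorem~\ref{th:quot}]
By Theorem~\ref{th:contract} and \eqref{eq:coset}, both $K_1$ and $K_2$ lie in $x+p^\kappa\cM$. Hence
\begin{align*}
K_{\alpha+1}-K_\alpha=T_0^{\alpha-1}(K_2-K_1)\in p^{\kappa\alpha}\cM,
\end{align*}
and so $U^{\alpha+1}(\gamma)\equiv U^\alpha(\gamma)\pmod{p^{\kappa\alpha}}$. The modulus is $3^{2\alpha}$ or $5^\alpha$.

For $\theta=\varphi(-q)$, the coefficient of $q^n$ in $U^\alpha(\gamma)$ is $\ph_{p^2}(p^\alpha n)$. For $\theta=q\psi(q^8)$ we have $\gamma=\sum_{n\ge0}\ps_{p^2}(n)q^{8(n+d)}$, so the coefficient of $q^{8(n+1)}$ in $U^\alpha(\gamma)$ is $\ps_{p^2}(p^\alpha n+p^\alpha-d)$. This gives all four congruences.
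\end{proof}

\subsection{Series $\Phi$ and $\Psi$}

Since $1/\theta(q)=\gamma/\theta(q^{p^2})$, formula \eqref{eq:UT} yields
\begin{align*}
U\left(\frac{f(\xi)}{\theta(q)}\right)=\frac{(T_1f)(\xi)}{\theta(q^p)},\qquad\qquad
U\left(\frac{f(\xi)}{\theta(q^p)}\right)=\frac{(T_0f)(\xi)}{\theta(q)}.
\end{align*}
Put $L_0:=1$, and for $\alpha\ge1$ put $L_{2\alpha-1}:=T_1L_{2\alpha-2}$ and $L_{2\alpha}:=T_0L_{2\alpha-1}$. Then
\begin{align}\label{eq:L}
U^{2\alpha-1}\left(\frac1\theta\right)=\frac{L_{2\alpha-1}(\xi)}{\theta(q^p)},\qquad\qquad
U^{2\alpha}\left(\frac1\theta\right)=\frac{L_{2\alpha}(\xi)}{\theta(q)}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{th:recip}]
By Theorem~\ref{th:contract} and \eqref{eq:coset}, both $L_1$ and $L_3$ lie in $x+p^{\kappa-1}\cM$. Since $T_1T_0$ maps $\cM$ into $p^{2\kappa-1}\cM$, we obtain
\begin{align*}
L_{2\alpha+1}-L_{2\alpha-1}&=(T_1T_0)^{\alpha-1}(L_3-L_1)\in p^{(2\kappa-1)\alpha-\kappa}\cM,\\
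L_{2\alpha+2}-L_{2\alpha}&=T_0(L_{2\alpha+1}-L_{2\alpha-1})\in p^{(2\kappa-1)\alpha}\cM.
\end{align*}
As $1/\theta$ has integer coefficients, \eqref{eq:L} now shows that
\begin{alignat*}{2}
U^{2\alpha+1}(1/\theta)&\equiv U^{2\alpha-1}(1/\theta)&&\pmod{p^{(2\kappa-1)\alpha-\kappa}},\\
U^{2\alpha+2}(1/\theta)&\equiv U^{2\alpha}(1/\theta)&&\pmod{p^{(2\kappa-1)\alpha}}.
\end{alignat*}
The moduli are $3^{3\alpha-2}$ and $3^{3\alpha}$ for $p=3$, and $5^{\alpha-1}$ and $5^\alpha$ for $p=5$.

For $\theta=\varphi(-q)$, the coefficient of $q^n$ in $U^\beta(1/\theta)$ is $\ph(p^\beta n)$, which gives the first three congruences. For $\theta=q\psi(q^8)$ we have $1/\theta=\sum_{n\ge0}\ps(n)q^{8n-1}$. Take $r=7$ for even $\beta$ and $r=8-p$ for odd $\beta$, so that $8\mid rp^\beta+1$. The coefficient of $q^{8n+r}$ in $U^\beta(1/\theta)$ is then
\begin{align*}
\ps\left(p^\beta n+\frac{rp^\beta+1}{8}\right),
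\end{align*}
which gives the last three.
\end{proof}

\section{Further considerations}\label{sec:further}

\subsection{Congruence multiplicities}

The polynomials $K_\alpha$ and $L_\alpha$ do not depend on the choice of $\theta$. By \eqref{eq:K} and \eqref{eq:L}, the substitution
\begin{align*}
\left(\frac{\varphi(-q^p)}{\varphi(-q)}\right)^{2\kappa}\longmapsto q\left(\frac{\psi(q^p)}{\psi(q)}\right)^{2\kappa}
\end{align*}
therefore turns each generating function $K_\alpha(\xi)$ or $L_\alpha(\xi)$ for $\varphi$ into its counterpart for $\psi$, with $q^8$ renamed $q$. This is the correspondence between the families that \cite[Section~4]{CST} obtains from Atkin--Lehner involutions. Here it holds because Lemmas~\ref{le:norm} and \ref{le:initial} do not distinguish the two theta functions.

\subsection{Series $\Phi_3$ and $\Psi_3$}

The same module also accounts for the two earlier families.

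\begin{proof}[Proof of Theorem~\ref{th:CT}]
Let $p=3$. Then $\sigma_1=\sigma_2=3$, and \eqref{eq:rec} gives $s_1=3x$, $s_2=9x^2-6x$ and $s_3=27x^3-27x^2+3x$. Hence
\begin{align}\label{eq:small}
T_1(1)=x,\qquad\qquad T_{-1}(x)=1+9(x^2-x).
\end{align}
For $i,j\ge2$, the bound \eqref{eq:bound} gives $\nu(t_{-1}(i,j))+b_i-b_j\ge(i+j-1)/2>0$. Thus $3^{b_i}(T_{-1}(x^i)-x)\in\cM$ by \eqref{eq:basis}, and with \eqref{eq:small} we get
\begin{align*}
T_{-1}(\cM)\subseteq\cM+\Z_{(3)}\cdot(x-1).
\end{align*}
By Theorem~\ref{th:contract}, the map $T_1$ sends both $\cM$ and $x-1$ into $3\cM$. So $R:=T_1T_{-1}$ satisfies
\begin{align*}
R(\cM)\subseteq3\cM,\qquad\qquad R(x)-x=9\,T_1(x^2-x)\in27\cM,
\end{align*}
and therefore $R^\alpha(x)-R^{\alpha-1}(x)\in3^{\alpha+2}\cM$.

Now let $F:=\theta(q^3)/\theta(q)$. From $\gamma=F(q)F(q^3)$ and \eqref{eq:UT}, we have
\begin{align*}
U\big(F^{\pm1}f(\xi)\big)=F^{\mp1}\cdot(T_{\pm1}f)(\xi).
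\end{align*}
Hence $U^{2\alpha-1}(F)=F^{-1}\cdot(R^{\alpha-1}x)(\xi)$. Since $F^{-1}$ has integer coefficients,
\begin{align*}
U^{2\alpha+1}(F)\equiv U^{2\alpha-1}(F)\pmod{3^{\alpha+2}}.
\end{align*}
For $\theta=\varphi(-q)$, compare the coefficients of $q^n$. For $\theta=q\psi(q^8)$, where $F=\sum_{n\ge0}\ps_3(n)q^{8n+2}$, compare those of $q^{8n+6}$.
\end{proof}

\end{document}
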